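\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\dt}{\Delta}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Supp}{Supp}

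\title[Abundance beyond K\"ahler varieties]{Abundance beyond K\"ahler varieties via towers of fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the abundance theorem from K\"ahler varieties to compact complex varieties built by successive fibrations whose general fibers are Moishezon or polarized K\"ahler. The result holds for all klt pairs, and for lc pairs when the special fibers lie in Fujiki's class. As an application, abundance holds for every compact lc pair of dimension $n$ and algebraic dimension at least $n-1$, and this bound is optimal. The main tool is the b-semiampleness of the moduli part for these fibrations over an arbitrary compact base.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Abundance is the assertion that a nef log canonical bundle is semiample. Both properties make sense on any compact complex variety, so one may ask how far the assertion reaches.

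\begin{question}
For which compact lc pairs $(X,\dt)$ does the nefness of $K_X+\dt$ imply its semiampleness?
\end{question}

In \cite[Theorem 1.1]{Jia}, Jiang proves abundance for a K\"ahler klt pair under three assumptions. These are the minimal model and abundance conjectures for the base of the algebraic reduction together with abundance for its fibers, the almost holomorphicity of the algebraic reduction, and the nefness and goodness of its moduli b-divisor. The argument continues the fibration method of Fujita \cite{Fujita} and Ambro \cite{Amb}.

The K\"ahler case has since been settled in a series of preprints. OpenAI proved abundance for projective lc pairs \cite{OAIa} and for compact K\"ahler lc pairs \cite{OAIc}, the subadditivity assumed in the latter being proved in \cite{OAIb}. Hu and Liu deduced the existence of good minimal models \cite{HL}; see also \cite{HW,LR}. These results cover Fujiki's class $\cC$ of varieties bimeromorphic to compact K\"ahler manifolds. We use them as an input.

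The hypothesis of Jiang's theorem that remains is the K\"ahler condition itself. It cannot simply be deleted, since Inoue surfaces have nef canonical bundle and negative Kodaira dimension. We show that it is only needed in the fiber direction, one fibration at a time.

We call a surjective morphism $f:X\to Y$ of compact complex manifolds \textbf{admissible} if it is smooth over a dense Zariski open subset $Y^\circ$ on which one of the following holds:
\begin{itemize}
\item[(M)] the fibers are Moishezon;
\item[(K)] the fibers are K\"ahler, and $R^2f_*\mathbb R|_{Y^\circ}$ has a section which is a K\"ahler class on the fibers over some nonempty open set.
\end{itemize}
We call $f$ \textbf{strongly admissible} if, in addition, every fiber of $f$ lies in $\cC$. A dominant meromorphic map is (strongly) admissible if it is bimeromorphically equivalent to such a morphism. A compact variety $X$ is a \textbf{(strongly) admissible tower} if there are (strongly) admissible maps
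\[
X=X_k\dashrightarrow X_{k-1}\dashrightarrow\dots\dashrightarrow X_1\dashrightarrow X_0=\{\mathrm{pt}\}.
\]
The towers of length $k=1$ are exactly the varieties in $\cC$. Our main result is the following.

\begin{thm}\label{main}
Let $(X,\dt)$ be a compact lc pair with rational boundary. Assume that
\begin{enumerate}
\item $X$ is a strongly admissible tower; or
\item $X$ is an admissible tower and $(X,\dt)$ is klt.
\end{enumerate}
If $K_X+\dt$ is nef, then it is semiample. More generally, if $K_X+\dt$ is pseudoeffective, then it has a Zariski decomposition with semiample positive part, $\kappa(K_X+\dt)\ge0$, and the log canonical ring is finitely generated.
\end{thm}

Applying this to the algebraic reduction, we determine the values of the algebraic dimension $a(X)$ for which abundance needs no further hypothesis.

\begin{thm}\label{codim1}
Let $(X,\dt)$ be a compact lc pair of dimension $n$ with $a(X)\ge n-1$. If $K_X+\dt$ is nef, then it is semiample. On the other hand, for all $0\le a\le n-2$ there is a compact complex manifold of dimension $n$ and algebraic dimension $a$ whose canonical bundle is nef and not semiample.
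\end{thm}

This extends \cite[Theorem 1.2]{Jia}, which treats K\"ahler fourfolds with $a(X)=3$. We also obtain a non-K\"ahler counterpart of \cite[Theorem 1.3]{Jia}.

\begin{thm}\label{dim3}
Let $X$ be a compact complex manifold of dimension three with $a(X)\ne0$ and $\kappa(X)\ge0$. If $K_X$ is nef, then it is semiample.
\end{thm}

Some comments on the hypotheses are in order. Strongly admissible towers are closed under forming principal torus bundles, holomorphic bundles with Moishezon fiber, fibrations in curves, and generically finite covers. Condition (M) does not ask for a relatively big line bundle. For instance, it allows the suspension of an automorphism of infinite order of a projective K3 surface.

The section required in (K) cannot be omitted. Magn\'usson's construction gives a torus bundle of dimension three over an elliptic curve whose canonical bundle is unitary flat and not torsion \cite{Mag}, \cite[Example 3.1]{Tos}. This also shows that $\kappa(X)\ge0$ is needed in Theorem \ref{dim3}. Wilson's fourfold, fibered in tori over a projective surface, has a canonical ring that is not finitely generated \cite[Example 6.4]{Fujino}. We do not know whether the condition on special fibers in (1) is necessary. It enters only through Lemma \ref{adjunction}.

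To prove Theorem \ref{main}, we shorten the tower when the top fibers are of log general type, and otherwise descend along a relative Iitaka fibration. The descent rests on the following results.
\begin{itemize}
\item Zariski decompositions pull back along fibrations of arbitrary compact varieties (Proposition \ref{descent}). This follows the plan of \cite{Fujita} and \cite[Section 3]{Jia}. We allow a horizontal fixed part, so no map has to be almost holomorphic. Similar arguments for vertical divisors and for singular metrics appear in \cite[Lemma 2.2]{HL} and \cite{OAIc}.
\item The Hodge bundle of a family of type (M) or (K) with $\kappa=0$ and $p_g=1$ is semiample (Theorem \ref{hodge}). We reduce this to the algebraic theorem of Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} by means of Hodge loci.
\item The moduli b-divisor is b-semiample (Theorem \ref{cbf}). For projective morphisms of analytic spaces this is known by \cite{BFMT}; see also \cite{HLS}, which likewise compares with algebraic families. Our statement includes non-projective fibrations of K\"ahler varieties, and so proves the third assumption of \cite[Theorem 1.1]{Jia}.
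\end{itemize}
The induction is carried out in Section \ref{reduction}.

\section{Preliminaries}

\subsection{Analytic Geometry}

Varieties are reduced and irreducible complex spaces. A compact space is said to be Moishezon, or in $\cC$, if its irreducible components are. A \textbf{contraction} is a proper surjection with $f_*\cO=\cO$. A \textbf{model} of $X$ is a proper bimeromorphic morphism to $X$ from a normal variety. We freely use resolution, flattening and the Chow lemma \cite{Hir}. ``Almost every'' refers to Lebesgue measure.

Divisors have rational coefficients. We write $B=B^+-B^-$ for the positive and negative parts of a divisor, and $B^{=1}$, $B^{<1}$ for the parts with the indicated coefficients. A \textbf{boundary} has coefficients in $[0,1]$. A pair has an effective boundary, while a \textbf{sub-pair} may have negative coefficients. We regard $K_X+\dt$ as a $\Q$-line bundle, which need not have a meromorphic section. Pullbacks of $\Q$-line bundles and $\Q$-Cartier divisors to models are often denoted by the same letter.

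A $\Q$-line bundle on a compact Hermitian manifold $(X,\omega)$ is \textbf{nef} if for all $\epsilon>0$ it has a smooth metric of curvature at least $-\epsilon\omega$. It is \textbf{pseudoeffective} if it has a singular metric with plurisubharmonic (psh) weights. Nef implies pseudoeffective. On a singular variety we test both properties on a resolution.

\begin{lem}\label{basic}
The following hold for normal compact varieties.
\begin{enumerate}
\item If $g$ is a surjective morphism, then $L$ is nef (resp.\ semiample) if and only if $g^*L$ is.
\item If $G\ge0$ and $-G$ is nef, then $G=0$.
\item Let $\pi:X'\to X$ be a model and $G$ a $\Q$-Cartier divisor on $X'$ such that $\pi^*L-G$ is nef for some $L$. If $\pi_*G\ge0$, then $G\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
For nefness, (1) is \cite[Th\'eor\`eme 1]{Pau}. For semiampleness, use the Stein factorization and norms. For (2), integrate against a Gauduchon metric on a resolution. Statement (3) is the negativity lemma \cite[Lemma 1.3]{Wang}.
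\end{proof}

\subsection{Minimal Models in Fujiki's Class}

We use the K\"ahler case in the following form.

\begin{thm}[{\cite{OAIb,OAIc}, \cite[Theorem 1.1]{HL}}]\label{kahler}
Let $F$ be a compact K\"ahler manifold and $\Gamma$ an snc boundary with $K_F+\Gamma$ pseudoeffective. Then there is a bimeromorphic map $\phi:F\dashrightarrow F'$, extracting no divisor, such that $(F',\Gamma'=\phi_*\Gamma)$ is a compact K\"ahler dlt pair and $K_{F'}+\Gamma'$ is semiample. On a common resolution,
\[
p^*(K_F+\Gamma)=q^*(K_{F'}+\Gamma')+E,
\]
where $E\ge0$ is $q$-exceptional and contains the strict transform of every divisor contracted by $\phi$.
\end{thm}

\begin{df}
An effective divisor on a compact manifold $F$ is \textbf{contractible} if its pullback to some smooth model is exceptional for a bimeromorphic morphism onto a normal compact variety. A sub-pair $(F,B)$ is \textbf{Calabi--Yau} if $F\in\cC$, $K_F+B\sim_\Q0$, and $(F,B)$ is crepant bimeromorphic to a compact lc pair with effective boundary.
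\end{df}

\begin{lem}\label{cy}
Let $F$ be a compact manifold in $\cC$.
\begin{enumerate}
\item Let $\Gamma$ be an snc boundary with $K_F+\Gamma\sim_\Q R\ge0$ and $\kappa(R)=0$. Then $R$ is contractible and $(F,\Gamma-R)$ is Calabi--Yau.
\item Let $(F,B)$ be log smooth and Calabi--Yau. Then the effective divisor $A=\lceil -B^{<1}\rceil$ has $h^0(F,A)=1$. For every component $S$ of $B^{=1}$, the sub-pair $(S,B_S=(B-S)|_S)$ is Calabi--Yau.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(\tilde F,\tilde\Gamma)$ be a crepant K\"ahler log resolution, and apply Theorem \ref{kahler} to $(\tilde F,\tilde\Gamma^+)$. The adjoint bundle is $\Q$-linearly equivalent to $R+\tilde\Gamma^-$ and has Kodaira dimension zero. Hence $K_{F'}+\Gamma'\sim_\Q0$ and $E=p^*(R+\tilde\Gamma^-)$. Both claims follow.

(2) Let $\pi:(\tilde F,\tilde B)\to(F,B)$ be a crepant K\"ahler log resolution dominating a crepant pair with effective boundary. Then $\tilde B^-$ is exceptional over that pair, so $\kappa(\tilde B^-)=0$. The divisor $B+A=B^{=1}+\{B\}$ is an snc boundary, and $A$ contains none of its lc centers. So each component of $\pi^*A$ has coefficient less than $1$ in $\tilde B+\pi^*A$, and therefore lies in $\tilde B^-$. This gives $h^0(F,A)=1$.

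Now apply Theorem \ref{kahler} to $(\tilde F,\tilde B^+)$. As above $E=p^*\tilde B^-$. Thus $(F',\Gamma')$ is crepant to $(F,B)$, and $S$ is not contracted. Adjunction to the normalization of its image gives a pair with effective boundary that is crepant to $(S,B_S)$.
\end{proof}

\subsection{Admissible Maps}

\begin{lem}\label{stable}
Let $f:X\to Y$ be a (strongly) admissible morphism.
\begin{enumerate}
\item Let $Y'\to Y$ be a surjection of compact manifolds, and let $X'\to X\times_YY'$ be a projective morphism from a compact manifold such that $f':X'\to Y'$ is surjective. Then $f'$ is (strongly) admissible. Condition {\rm(M)} or {\rm(K)} holds on any dense Zariski open subset of $Y'$ lying over $Y^\circ$ over which $f'$ is smooth.
\item Suppose that dominant meromorphic maps $f':X'\dashrightarrow Y'$, $X'\dashrightarrow X$ and $Y'\dashrightarrow Y$ of compact varieties form a commutative square with $f$. If $X'\dashrightarrow X\times Y'$ is generically finite onto its image, then $f'$ is (strongly) admissible.
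\end{enumerate}
\end{lem}

\begin{proof}
(1) Each fiber of $f'$ is projective over a fiber of $f$, so it is Moishezon, K\"ahler, or in $\cC$ whenever the latter is. In case (K), let $\alpha$ be the given section and let $\cA$ be ample over $X\times_YY'$. For small $\epsilon>0$, the flat class $\alpha+\epsilon c_1(\cA)$ is K\"ahler on one fiber and of type $(1,1)$ on the nearby fibers. So it is K\"ahler on those too.

(2) Pass to smooth models on which all maps are morphisms. By the Chow lemma we may take $X'$ projective over $X\times_YY'$, and (1) applies.
\end{proof}

\section{Zariski Decomposition}

This section transfers Zariski decompositions, in the sense of \cite{Fujita}, from the base of a fibration to its total space. Divisors on different models are compared on a common model.

\begin{df}
Let $L$ be a $\Q$-line bundle on a normal compact variety. An effective divisor $G$ on a smooth model is \textbf{residual} for $L$ if $L-G$ is nef. We say $L$ is \textbf{good} if it has a smallest residual divisor $N$ and the positive part $L-N$ is semiample.
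\end{df}

\begin{lem}\label{good}
\begin{enumerate}
\item If $E\ge0$ is an exceptional divisor on a smooth model, then $L$ is good if and only if $L+E$ is good.
\item If $L$ is good, then $\kappa(L)\ge0$ and its section ring is finitely generated. If $L$ is good and nef, then it is semiample.
\item If $(X,\dt)$ is lc, $X\in\cC$ and $K_X+\dt$ is pseudoeffective, then $K_X+\dt$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{basic}(3), the residual divisors of $L+E$ are the divisors $G+E$ with $G$ residual for $L$. This proves (1). Every effective $G\sim_\Q L$ is residual, so $L$ and $L-N$ have the same sections in sufficiently divisible degrees. If $L$ is nef, then $N=0$. This proves (2). Statement (3) follows from (1) and Theorem \ref{kahler}.
\end{proof}

Let $f_0:X\to Y_0$ be a contraction of compact manifolds, and suppose that $\kappa(L|_F)=0$ for almost every fiber $F$. For divisible $m$, the double dual of $f_{0*}\cO(mL)$ is a line bundle. Hence $L\sim_\Q f_0^*D_0+R_0$, where $D_0$ is a $\Q$-line bundle and $R_0$ is a divisor with effective horizontal part.

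Let $Y\to Y_0$ be any smooth model that flattens $f_0$. Let $X_1$ be the normalized main component of $X\times_{Y_0}Y$, with morphisms $\nu:X_1\to X$ and $f:X_1\to Y$. Then $f$ is an equidimensional contraction. For each prime divisor $P\subset Y$, subtract from $\nu^*R_0$ the largest rational multiple of $f^*P$ that leaves its coefficients over $P$ nonnegative. We obtain
\begin{equation}\label{normal}
\nu^*L\sim_\Q f^*D+R,
\end{equation}
where $R\ge0$ is $\Q$-Cartier and $\Supp R$ contains $f^{-1}(P)$ for no prime divisor $P$.

\begin{prop}\label{descent}
In \eqref{normal}, assume that $R|_F$ is contractible for almost every fiber $F$.
\begin{enumerate}
\item If $L$ is pseudoeffective, then so is $D$.
\item Let $C\ge0$ be a divisor on $Y$ with $\nu_*(R-f^*C)\ge0$. If $D+C$ is good, then $L$ is good.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Clear denominators, and fix a metric on $L$ with psh weights. Let $e$ be a frame of $D$ on an open set $U$, and let $s_R$ be the canonical section of $R$. Then $u=-\log|f^*e\otimes s_R|^2$ is psh on $f^{-1}(U)\setminus\Supp R$.

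For almost every $F$, the restriction of $u$ gives a psh function outside a subset of codimension at least two in a normal compact variety. It extends, and so it is constant. Using local sections of $f$ that avoid $R$, we get $u=\psi\circ f$ over a dense Zariski open set, with $\psi$ psh.

Over a general point $y$ of any prime divisor of $Y$ there is a point $x\notin\Supp R$. Since $f$ is open and $u$ is bounded above near $x$, the function $\psi$ is bounded above near $y$. So $\psi$ extends as a psh function in codimension one, and then everywhere. These functions are the weights of a metric on $D$.

(2) We first show that every residual divisor $G$ of $L$ has the form $R+f^*G_Y$ with $G_Y$ residual for $D$. We may assume that $G$ lies on a smooth model $X'$ of $X_1$. On almost every fiber of $X'\to Y$, the divisor $R-G$ is nef and $R$ is contractible. Lemma \ref{basic}(3) gives $G\ge R$ on this fiber, and Lemma \ref{basic}(2) gives equality. Thus $G-R$ is vertical.

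Let $f_2:X_2\to Y_2$ be a normalized flattening of $X'\to Y$, with $Y_2$ smooth. As in \eqref{normal}, write $G-R=f_2^*G_Y+V$, where $V\ge0$ is vertical and contains the preimage of no prime divisor. Suppose that $V$ has a component over a prime divisor $P$. The fiber over a general point of $P$ is connected, meets $V$, and is not contained in $V$. So one of its components meets $V$ without being contained in it. On a resolution of that component, the nef bundle $L-G$ restricts to $-V$, contrary to Lemma \ref{basic}(2). Hence $V=0$.

Now $D-G_Y$ is nef by Lemma \ref{basic}(1). Every prime divisor of $Y$ is dominated by a divisor not contained in $R$, so the pushforward of $G_Y$ to $Y$ is effective. By Lemma \ref{basic}(3), $G_Y\ge0$, as claimed.

Let $N$ be the smallest residual divisor of $D+C$, and set $N_X=R+f^*(N-C)$ on a suitable model. Then $L-N_X\sim_\Q f^*(D+C-N)$ is semiample. The pushforward of $N_X$ to $X$ is effective, so $N_X\ge0$ by Lemma \ref{basic}(3). For any $G$ as above we have $G_Y+C\ge N$, and therefore $G\ge N_X$.
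\end{proof}

\section{Semiampleness of Hodge Bundles}

Throughout this section, $Y$ is a compact complex manifold and $Y^\circ$ is the complement of an snc divisor. We prove the following result. The canonical extension is recalled in (V4) below.

\begin{thm}\label{hodge}
Let $g:\mathcal Z\to Y^\circ$ be a smooth proper morphism with connected fibers satisfying {\rm(M)} or {\rm(K)}. Assume that almost every fiber has $\kappa=0$ and $p_g=1$. Then the canonical extension of $g_*\omega_{\mathcal Z/Y^\circ}$ to $Y$ is semiample.
\end{thm}

\subsection{Variations of Hodge Structure}

By a \textbf{variation} we mean a finite direct sum of rational variations of pure Hodge structure on $Y^\circ$ that admit a flat lattice and a flat \emph{real} polarization. If the deepest nonzero step of the Hodge filtration of a pure variation has rank one, we call it a \textbf{Hodge line}. Tensor products of Hodge lines are Hodge lines.

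Let $Q$ be a real polarization. Choose a flat rational form $Q'$ of the same parity close to $Q$, write $Q'=Q(a\,\cdot,\cdot)$, and put $\gamma=\sqrt a$. Then $\gamma$ is a flat real automorphism, and $Q'=Q(\gamma\,\cdot,\gamma\,\cdot)$ polarizes the filtration $\gamma^{-1}F^\bullet$. So every variation is isomorphic over $\mathbb R$ to a rationally polarized one on the same local system. We may therefore use the following standard results, none of which needs $Y$ to be algebraic.

\begin{itemize}
\item[(V1)] A variation with trivial monodromy is constant \cite[7.22]{Sch}.
\item[(V2)] Over $\C$, a variation is a direct sum of complex variations with irreducible local systems. An irreducible local system determines its polarized variation up to a shift of indices and a scalar \cite[1.12, 1.13]{Del87}.
\item[(V3)] The Lie algebra $\fh$ of the Zariski closure of the monodromy group, called the \textbf{monodromy algebra}, is semisimple. It is a rationally polarizable subvariation of $\End\V$ \cite[4.2]{Del71}, \cite{And}.
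\item[(V4)] A sufficiently divisible power of a Hodge line $\cL$ has a unique extension to $Y$ whose local frames satisfy $\log\|e\|=O(\log\log|z|^{-1})$, where $z$ is an equation of the boundary \cite{Sch,CKS}. The resulting $\Q$-line bundle $\overline\cL$ is the \textbf{canonical extension}. It commutes with tensor products and with pullback by morphisms whose image meets $Y^\circ$.
\item[(V5)] For a rationally polarized variation of weight zero, the space of pairs $(y,u)$, with $u$ an integral Hodge class at $y$, has countably many irreducible components. The normalization of each is Zariski open in a compact variety that is finite over its image in $Y$ \cite[Theorems 1.1 and 1.5]{CDK}. (The statement proved there is local on $Y$; algebraicity serves only to apply GAGA.)
\end{itemize}

After a finite \'etale cover of $Y^\circ$, the Zariski closure of the monodromy group is connected. We then say that the variation has \textbf{connected monodromy}. Such a cover extends over $Y$ by the Grauert--Remmert theorem, and passing to it does not affect semiampleness by Lemma \ref{basic}(1).

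\subsection{Mumford--Tate Algebras}

For a rational Hodge structure $A$, let $\mu$ be the operator acting by $p$ on $A^{p,q}$. Let $\fm(A)\subset\End A$ be the smallest rational Lie algebra whose complexification contains $\mu$. It need not be reductive. By minimality, it respects Hodge substructures and morphisms between tensor constructions on $A$, and it surjects onto $\fm(A')$ for every substructure $A'$. If $\mu$ normalizes a rational Lie algebra $\mathfrak a$, we write $\mathfrak a^i$ for the $i$-eigenspace of $\ad\mu$ on $\mathfrak a_\C$. We call $\mathfrak a$ \textbf{Hermitian} if $\mathfrak a^i=0$ for $|i|\ge2$.

The next lemma is a form of the theorem of Deligne and Andr\'e on monodromy and Mumford--Tate groups \cite{And}.

\begin{lem}\label{mono}
Let $\V$ be a variation with monodromy algebra $\fh$, and let $\mathfrak a\subset\End\V$ be a rational sub-local system. If $\mu\in\mathfrak a_\C$ at one point, then $\fh\subset\mathfrak a$.
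\end{lem}

\begin{proof}
We may assume that the monodromy is connected. Since $[\fh,\mathfrak a]\subset\mathfrak a$, the intersection $\fh\cap\mathfrak a$ is an ideal of $\fh$. At the given point, its complexification contains $[\mu,\fh]$. The complementary ideal $\fh'$ is stable under all derivations of $\fh$, so it commutes with $\mu$ there. Thus $\fh'$ is a polarized variation of type $(0,0)$ with a lattice, and it has finite monodromy. Hence $[\fh,\fh']=0$ and $\fh'=0$.
\end{proof}

\begin{lem}\label{character}
Let $\cL_1,\cL_2$ be the Hodge lines of $\V_1,\V_2$. Assume that $\V_1\oplus\V_2$ has connected monodromy, with algebra $\fh$. If at one point $\fh^0$ acts on $\cL_1$ and $\cL_2$ by the same character, then $\overline\cL_1\sim_\Q\overline\cL_2$.
\end{lem}

\begin{proof}
By (V2), $\cL_i$ is the deepest Hodge piece of an irreducible complex summand $\mathbb U_i$. The parabolic subalgebra $\bigoplus_{j\ge0}\fh^j$ preserves $\cL_i$, and its nilradical acts by zero. So the $\cL_i$ are highest weight lines of the same weight, and $\mathbb U_1\cong\mathbb U_2$ as local systems. By (V2) again, this isomorphism identifies $\cL_1$ with $\cL_2$, and their metrics up to a scalar. Now apply (V4).
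\end{proof}

For a manifold $Z$ in $\cC$ with $p_g=1$, and an operator $\xi$ on $H^*(Z,\C)$ preserving the Hodge decomposition, let $\chi_Z(\xi)$ be the eigenvalue of $\xi$ on $H^0(Z,\omega_Z)$.

\begin{lem}\label{fiber}
Let $Z$ be a compact manifold in $\cC$ with $\kappa=0$ and $p_g=1$. Then there are a projective resolution $P$ of a projective variety with canonical singularities and trivial canonical bundle, Hodge structures $A_j$ with $\fm(A_j)$ Hermitian, and rational numbers $c_j>0$ with the following property. For some Hodge structure $H$ containing $H^*(Z)\oplus H^*(P)\oplus\bigoplus A_j$, and $\fg=\fm(H)$,
\begin{equation}\label{chars}
\chi_Z(\xi)=\chi_P(\xi)+\sum_jc_j\tr(\mu\xi\,|\,A_j)\qquad\text{for all }\xi\in[\fg,\fg]^0 .
\end{equation}
\end{lem}

\begin{proof}
By Theorem \ref{kahler}, $Z$ is bimeromorphic to a K\"ahler klt variety with torsion canonical bundle. By \cite[Theorem A]{BGL}, a finite quasi-\'etale cover of this variety is a product of a torus $T$, irreducible symplectic varieties, and irreducible Calabi--Yau varieties of dimension at least three. The last factors have $h^2(\cO)=0$ and are projective. Let $P$ be a projective resolution of their product, and let $S_j$ be K\"ahler resolutions of the symplectic factors.

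There is a compact K\"ahler manifold $\tilde Z$, generically finite over both $Z$ and $P\times T\times\prod S_j$, on which their holomorphic forms of top degree become proportional. Let $H$ be the sum of the cohomologies of all these manifolds. Then $\fg$ commutes with pullbacks and acts by derivations, so
\[
\chi_Z=\chi_P+\chi_T+\sum\chi_{S_j}\quad\text{on }\fg^0 .
\]
For the torus, $\chi_T(\xi)=\tr(\mu\xi\,|\,H^1(T))$, and $\fm(H^1(T))$ is Hermitian.

Let $S=S_j$ have dimension $2k$. Then $H^{2,0}(S)=\C\sigma$ with $\sigma^k\bar\sigma^k\ne0$. An element $\xi\in[\fg,\fg]^0$ has trace zero on $H^{4k}(S)$ and on $H^2(S)$. So its eigenvalues on $\sigma$ and $\bar\sigma$ are opposite, and its trace on $H^{1,1}(S)$ is zero. This gives $\chi_S(\xi)=\frac k2\tr(\mu\xi\,|\,H^2(S))$. Finally, an element of $\fg^2$ sends $\bar\sigma$ to some $\lambda\sigma$ and kills $H^{2,0}\oplus H^{1,1}$. Applying it to $\sigma^{k-1}\bar\sigma^{k+1}=0$ gives $\lambda=0$. By conjugation, $\fg^{-2}$ also acts trivially on $H^2(S)$. So $\fm(H^2(S))$ is Hermitian.
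\end{proof}

\subsection{Proof of Semiampleness}

We need two known cases of semiampleness.

First, the moduli b-divisor of an algebraic lc-trivial fibration with generically effective boundary is b-semiample \cite[Theorem 1.5]{BFMT}. By spreading out over $\overline\Q$, all manifolds $P$ as in Lemma \ref{fiber} occur as fibers of countably many smooth projective families $\mathcal P_\nu\to S_\nu^\circ$, each resolving a family of varieties with canonical singularities and trivial canonical bundle. Here $S_\nu^\circ$ is the complement of an snc divisor in a projective manifold $S_\nu$. Let $\W_\nu$ be the variation on middle cohomology and $\cL_\nu$ its Hodge line. The canonical extension $\overline\cL_\nu$ is the moduli divisor of the family, so it is semiample.

Second, let $\fk$ be a Hermitian simple ideal of the monodromy algebra of a variation with connected monodromy. Then the Hodge line $\det\fk^1$ has a semiample canonical extension. Indeed, after a finite cover, $\fk$ is pulled back from a neat arithmetic quotient of a Hermitian symmetric domain. This quotient is quasi-projective \cite{BB}, and the period map extends to its Baily--Borel compactification \cite{Bor}. On the quotient, $(\det\fk^1)^2$ is the Griffiths bundle up to torsion, and its canonical extension is semiample \cite[Corollary 1.3]{BFMT}.

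\begin{proof}[Proof of Theorem \ref{hodge}]
\textbf{Step 1:} We realize $\cL=g_*\omega_{\mathcal Z/Y^\circ}$, with its $L^2$ metric, as the Hodge line of a variation $\V$. Let $d$ be the relative dimension. Since the fibers lie in $\cC$, the local system $R^dg_*\Q$ is a variation of Hodge structure, possibly without a polarization.

In case (K), the given class is of type $(1,1)$ on every fiber by the identity theorem. Its Lefschetz decomposition defines a flat nondegenerate form compatible with the Hodge decompositions. This form is a polarization at one point, and hence at all points by continuity. We take $\V=R^dg_*\Q$.

In case (M), work on the universal cover. The condition that a fixed rational subspace be a Hodge substructure containing $H^{d,0}$ is real analytic, so it holds everywhere or on a null set. Hence, for almost every $y$, the smallest such substructure is the fiber of a subvariation $\V$. On a projective model of $\mathcal Z_y$ this substructure lies in the primitive cohomology. So the cup product polarizes $\V$ at $y$, and again everywhere.

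\textbf{Step 2:} We construct a correspondence between $Y$ and some $S_\nu$. We may assume that $\V$ has connected monodromy, with algebra $\fh$. By the same real analyticity argument, there is a subvariation $\fm\subset\End\V$ whose fiber is $\fm(\V_y)$ for almost every $y$. By Lemma \ref{mono} and (V3), $\fh$ is an ideal of $\fm$. So $\fm=\fh\oplus\mathfrak c$, where the centralizer $\mathfrak c$ is constant by (V1). Let $\mathfrak c/\mathfrak c_0$ be the largest rationally polarizable quotient of the Hodge structure $\mathfrak c$. Then
\[
\mathbb E_\nu=(\fm/\mathfrak c_0)\oplus\End\W_\nu
\]
is a rationally polarizable variation on $Y^\circ\times S_\nu^\circ$.

Apply (V5) to all the variations $\End\mathbb E_\nu$. Choose $y\in Y^\circ$ outside the images of the countably many components that do not dominate $Y$. We also require that $\fm_y=\fm(\V_y)$ and that Lemma \ref{fiber} applies to $Z=\mathcal Z_y$. The resulting manifold $P$ is the fiber over some $s\in S_\nu^\circ$. Put $V=\V_y$, $W=(\W_\nu)_s$, and
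\[
\mathfrak a=\fm(V\oplus W)\subset\fm_y\oplus\End W .
\]
Since $\mathfrak a$ surjects onto $\fm_y$, the Hodge structure $(\fm_y\oplus\End W)/\mathfrak a$ is a quotient of $\End W$. So it is rationally polarizable, and therefore $\mathfrak c_0\subset\mathfrak a$.

A multiple of the orthogonal projector onto $\mathfrak a/\mathfrak c_0$ is an integral Hodge class of $\End\mathbb E_\nu$ at $(y,s)$. Let $T$ be a resolution of the compactification of a component through this class. We arrange that the preimage $T^\circ$ of $Y^\circ\times S_\nu^\circ$ has snc complement. By the choice of $y$, the morphism $T\to Y$ is surjective.

On $T^\circ$ the projector is a flat section. So $\mathfrak a$ is the fiber, at a point over $(y,s)$, of a sub-local system of $\End\V\oplus\End\W_\nu$. After a finite cover, $\V\oplus\W_\nu$ has connected monodromy on $T^\circ$. By Lemma \ref{mono}, its monodromy algebra $\fk$ lies in $\mathfrak a$. It is an ideal of $\mathfrak a$ because $\mu$ normalizes it.

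\textbf{Step 3:} We compare $\cL$ and $\cL_\nu$ on $T$. Write $\fk=\bigoplus\fk_i$ as a sum of simple rational ideals. The algebra $\fg$ of Lemma \ref{fiber} surjects onto $\mathfrak a$. Choose a rational Levi decomposition $\fg=\mathfrak s\ltimes\fr$. Some ideal $\tilde\fk=\bigoplus\tilde\fk_i$ of $\mathfrak s$ maps isomorphically onto $\fk$. The ideal of $\fg$ that it generates lies in $\tilde\fk+[\fg,\fr]$ and has image $\fk$. So every $\xi\in\fk^0$ has a lift $\tilde\xi\in[\fg,\fg]^0$ which agrees, modulo $[\fg,\fr]_\C$, with its lift to $\tilde\fk_\C$.

Consider the rational invariant form $\beta(u,v)=\sum c_j\tr(uv\,|\,A_j)$ on $\fg$. The ideal $[\fg,\fr]$ acts by zero on irreducible representations, so it lies in the kernel of $\beta$. By invariance, $\beta(\fr,[\fg,\fg])=0$, and distinct simple ideals of $\mathfrak s$ are orthogonal.

On a complex simple Lie algebra, a trace form is a nonnegative rational multiple of the Killing form. The complex simple factors of $\tilde\fk_i$ are Galois conjugate and $\beta$ is rational. So $\beta|_{\tilde\fk_i}$ is $e_i$ times the Killing form, for some $e_i\in\Q_{\ge0}$. If $e_i>0$, then $\tilde\fk_i$ acts nontrivially on some $A_j$. In this case $\fg\to\fk_i$ factors through $\fm(A_j)$, so $\fk_i$ is Hermitian. Since $\fk_i^{-1}$ is dual to $\fk_i^1$, we get
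\[
\beta(\mu,\tilde\xi)=\sum_ie_i\tr(\ad\mu\,\ad\xi\,|\,\fk_i)=\sum_{e_i>0}2e_i\tr(\ad\xi\,|\,\fk_i^1).
\]
Substitute this into \eqref{chars}, clear denominators, and apply Lemma \ref{character}. On $T$ we obtain
\[
\overline\cL\sim_\Q\overline\cL_\nu+\sum_{e_i>0}2e_i\,\overline{\det\fk_i^1}.
\]
Each term on the right is semiample. As $T\to Y$ is surjective, $\overline\cL$ is semiample on $Y$.
\end{proof}

\section{The Canonical Bundle Formula}

We now identify the moduli part with a Hodge bundle as in Theorem \ref{hodge}. Following Fujino and Gongyo \cite{FG}, we pass to a minimal lc center. No relative minimal model program is available here, so we compare the two discriminants by a cohomological argument.

\subsection{lc-trivial Fibrations}

\begin{df}
An \textbf{lc-trivial fibration} $f:(X,B)\to Y$ consists of a contraction of compact manifolds and a divisor $B$ with snc support, such that $K_X+B\sim_\Q f^*D$ for a $\Q$-line bundle $D$, and almost every fiber $(F,B|_F)$ is Calabi--Yau.

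It is \textbf{prepared} if there is an snc divisor $\Sigma\subset Y$ such that $\Supp B\cup f^{-1}\Sigma$ is snc and, over $Y^\circ=Y\setminus\Sigma$, the morphism $f$ is smooth on $X$ and on all strata of $B$, and satisfies (M) or (K).
\end{df}

For a prime divisor $P\subset Y$, let $1-b_P$ be the lc threshold of $f^*P$ with respect to $(X,B)$ over the general point of $P$. The \textbf{discriminant} is $B_Y=\sum b_PP$, and the \textbf{moduli part} is $M_Y=D-K_Y-B_Y$. If $f$ is prepared, $B_Y$ is supported on $\Sigma$. By Lemma \ref{stable}, an admissible lc-trivial fibration has prepared crepant models whose bases dominate any given model of $Y$.

\begin{thm}\label{cbf}
Let $f:(X,B)\to Y$ be a prepared lc-trivial fibration. Assume that $f$ is strongly admissible, or that $B^{=1}$ has no horizontal component. Then $M_Y$ is semiample, and the moduli b-divisor descends to $Y$.
\end{thm}

\subsection{Adjunction over a Disc}

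Let $g:V\to\mathbb D$ be a contraction from a manifold to a disc with coordinate $t$. We assume that $V_0=\operatorname{div}(t)$ lies in $\cC$, but make no K\"ahler assumption on $V$. The next proof adapts the base change argument of Du Bois and Jarraud \cite{DJ}.

\begin{lem}\label{free}
Let $\cA\sim_\Q H+\Theta$ be a line bundle, where $H+\Theta$ is a boundary with integral part $H$. Assume that $H+\Theta+V_0$ has snc support and that $H$ has no component in $V_0$. Then $(R^ig_*\cA^{-1})_0$ is torsion free for all $i$.
\end{lem}

\begin{proof}
Take $N$ sufficiently divisible, so that $\cA(-H)^N\cong\cO(N\Theta)$. Let $\pi:V'\to V$ be the normalized cover obtained by taking an $N$-th root of the canonical section and an $N$-th root $s$ of $t$. Then $\cA^{-1}$ is a direct summand of $\pi_*\mathcal F$, where $\mathcal F=\cO_{V'}(-\pi^*H)$. By the divisibility of $N$, the divisor $Z=\operatorname{div}(s)$ is reduced. Locally $V'$ is the quotient of a polydisc by a finite diagonal group, and $Z$ and $\pi^*H$ are images of unions of coordinate hyperplanes.

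Let $\mathbb K\subset\mathcal F$ be the constant sheaf $\C$ on $V'\setminus\pi^{-1}H$, extended by zero. We claim that
\[
H^i(Z,\mathbb K)\to H^i(Z,\mathcal F|_Z)
\]
is surjective for all $i$. Let $Z_I$ run through the reduced preimages of the intersections of components of $H+V_0$ that involve a component of $V_0$. These are compact orbifolds in $\cC$. The two sheaves have compatible Mayer--Vietoris resolutions by sums of the $\C_{Z_I}$ and of the $\cO_{Z_I}$, as one sees by taking invariants in the local charts. So the map is induced by the projection from the total de Rham complex of the $Z_I$ to the total complex of $(0,*)$-forms.

On each $Z_I$, antiholomorphic forms are closed and map isomorphically onto $H^*(Z_I,\cO)$. This follows from the Hodge decomposition on a resolution, since quotient singularities are rational and holomorphic orbifold forms extend to the resolution. Antiholomorphic forms are also stable under restriction. They therefore form a subcomplex of the first total complex that maps quasi-isomorphically to the second. This proves the claim.

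By proper base change, $H^i(Z,\mathbb K)=(R^i(g\pi)_*\mathbb K)_0$. Hence $(R^i(g\pi)_*\mathcal F)_0\to H^i(Z,\mathcal F|_Z)$ is surjective for all $i$. The long exact sequence shows that $s$, and so $t$, acts injectively on every $(R^i(g\pi)_*\mathcal F)_0$.
\end{proof}

\begin{lem}\label{adjunction}
Let $B$ be a divisor on $V$ with $K_V+B\sim_\Q0$ and $\Supp B\cup V_0$ snc. Assume that $(V,B)$ is log smooth over $\mathbb D\setminus\{0\}$ and that almost every fiber is Calabi--Yau. Then every horizontal stratum $S$ of $B^{=1}$, with the divisor $B_S$ given by adjunction, satisfies
\[
\lct(S,B_S;t)=\lct(V,B;t).
\]
\end{lem}

\begin{proof}
Suppose first that $S$ is a divisor. Adding a multiple of $V_0$ to $B$, we may assume that $\lct(V,B;t)=0$. Then the vertical part $E$ of $B^{=1}$ is nonzero, and we must show that it meets $S$. Assume that it does not. Put $A=\lceil-B^{<1}\rceil\ge0$ and
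\[
\cA=\omega_V^{-1}(A-E-S)\sim_\Q(B^{=1}-E-S)+\{B\}.
\]
Let $d=\dim V-1$. For almost every $t$, the space $H^d(V_t,\cA^{-1})$ is dual to $H^0(V_t,A-S)$, which vanishes by Lemma \ref{cy}(2). So $(R^dg_*\cA^{-1})_0=0$ by Lemma \ref{free}. Since $R^{d+1}g_*$ vanishes on coherent sheaves, it follows that $H^d(E,\cA^{-1}|_E)=0$. But this space is dual to $H^0(E,\cO_E(A))$, which is nonzero because $A$ and $E$ have no common component. This is a contradiction.

The Stein factorization of $S\to\mathbb D$ is a contraction onto a disc with coordinate $t^{1/k}$ for some $k$. By Lemma \ref{cy}(2), it again satisfies our assumptions. The general case follows by induction on the codimension.
\end{proof}

\subsection{Proof of the Canonical Bundle Formula}

To remove the boundary while keeping Kodaira dimension zero, we replace the usual cyclic cover by a fibration in Fermat hypersurfaces.

Let $\mathcal N$ be a line bundle on a compact manifold $W$, and let $\theta\ne0$ be a meromorphic section of $\mathcal N^m$, with $m\ge4$. In the bundle of lines in $\mathcal N\oplus\cO^{m-1}$, take the closure of the hypersurface
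\[
x_0^m=\theta\cdot(x_1^m+\dots+x_{m-1}^m)
\]
over the complement of $\operatorname{div}\theta$. Let $Z(\theta)$ be its functorial resolution, which is projective and commutes with smooth morphisms \cite[Theorem 3.45]{Kol}.

\begin{lem}\label{fermat}
Assume that $\mathcal N=\omega_W$ and that $(W,-\frac1m\operatorname{div}\theta)$ is sub-klt and Calabi--Yau. Then $Z(\theta)$ has $\kappa=0$ and $p_g=1$. It carries a natural holomorphic form $\Omega$ of top degree with
\[
\int_{Z(\theta)}|\Omega|^2=c_m\int_W|\theta|^{2/m},
\]
where $c_m>0$ depends only on $m$.
\end{lem}

\begin{proof}
Where $\theta$ is finite and nonzero, choose a local root $\eta$ of $\theta$ and write $x_0=x\eta$. This identifies the hypersurface with a product whose fiber is $\Phi=\{x^m=x_1^m+\dots+x_{m-1}^m\}\subset\mathbb P^{m-1}$. The residue volume form $\omega_\Phi$ transforms like $x$ under $m$-th roots of unity. So $\Omega=\eta\wedge\omega_\Phi$ is independent of $\eta$, and the formula follows from Fubini's theorem. The integral is finite by the sub-klt condition, so $\Omega$ extends holomorphically to $Z(\theta)$.

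The construction is bimeromorphically invariant. Perform it over the smooth locus of a crepant pair $W'$ with effective boundary. There $\theta=h^{-1}(dz)^m$ locally, with $h$ holomorphic. Writing $x_0=u\,dz$, the hypersurface is $hu^m=x_1^m+\dots+x_{m-1}^m$, and $\Omega$ is its residue form. The open subset where $(x_1,\dots,x_{m-1})\ne0$ is smooth and surjective over the base, and $\Omega$ has no zero on it.

If $\varphi\Omega^k$ is a pluricanonical form on $Z(\theta)$, then $\varphi$ is holomorphic on this open subset. Its general fiber is compact and connected, so $\varphi$ descends to a holomorphic function on the smooth locus of $W'$. As $W'$ is normal and compact, $\varphi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cbf}]
\textbf{Step 1:} We reduce to $D=K_Y$. For divisible $r$, the line bundle $r(D-K_Y)$ acquires a meromorphic section on $\mathbb P(\cO\oplus\cO(r(D-K_Y)))$, with divisor supported on the two distinguished sections. Make this smooth base change, and add the two sections to $\Sigma$. The hypotheses are preserved and $M_Y$ is pulled back. So we may assume that $D-K_Y$ is represented by a divisor supported on $\Sigma$.

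Subtracting the pullback of this divisor from $B$ does not change $M_Y$. Now $M_Y=-B_Y$, and $\omega_{X/Y}^m$ has a meromorphic section $\theta$ with divisor $-mB$, for some even $m\ge4$.

\textbf{Step 2:} We construct a semiample Hodge line. Let $W$ be a minimal horizontal stratum of $B^{=1}$, or $W=X$ if there is none. Let $\theta_W$ be the iterated residue of $\theta$, a meromorphic section of $\omega_{W/Y}^m$. Put $\mathcal Z=Z(\theta_W)$.

Over $Y^\circ$, the section $\theta_W$ is locally a monomial in fiber coordinates with respect to a suitable frame. By functoriality of the resolution, $\mathcal Z\to Y$ is smooth over $Y^\circ$, and the construction commutes with restriction to fibers. This family satisfies (M) or (K) by Lemma \ref{stable}. By Lemma \ref{cy}(2), Lemma \ref{fermat} applies to each component of almost every fiber of $W\to Y$.

Let $\tilde Y^\circ\to Y^\circ$ be the \'etale cover, of degree $e$, that parametrizes these components. The forms $\Omega$ generate a Hodge line on $\tilde Y^\circ$, whose canonical extension is semiample by Theorem \ref{hodge}. Taking the tensor product over the $e$ sheets gives a Hodge line $\cL$ on $Y^\circ$ with a generator $\Omega_1\otimes\dots\otimes\Omega_e$. On a Galois closure, $\overline\cL$ is a tensor product of semiample bundles. Hence $\overline\cL$ is semiample.

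\textbf{Step 3:} We compute $\overline\cL$. Let $P$ be a component of $\Sigma$. For almost every member $\mathbb D$ of a family of small discs transverse to $P$ at general points, $V=f^{-1}(\mathbb D)$ is smooth, $\Supp B|_V\cup V_0$ is snc, almost every fiber is Calabi--Yau, and $\lct(V,B|_V;t)=1-b_P$.

Let $S$ be a component of $W\cap V$. Then $\lct(S,B_S;t)=1-b_P$. This is trivial if $W=X$, and otherwise it is Lemma \ref{adjunction}. So the integral
\[
\int_S|t|^{-2c}\,|\theta_W\otimes(dt)^m|^{2/m}
\]
converges near the central fiber exactly when $c<1-b_P$. By Lemma \ref{fermat}, it is a constant multiple of $\int|t|^{-2c}\|\Omega\|^2|dt|^2$, taken over the corresponding cover of the punctured disc. By (V4), it follows that $\Omega$ is meromorphic there, and that
\[
\|\Omega\|=|t|^{-b_P+o(1)} .
\]
Thus the generator of $\cL$ has order $-eb_P$ as a section of $\overline\cL$ on almost every transverse disc. By its Laurent expansion, it has this order along $P$. We conclude that $\overline\cL\sim_\Q-eB_Y=eM_Y$, so $M_Y$ is semiample.

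This also describes $M_Y$ as the extension of $(D-K_Y)|_{Y^\circ}$ satisfying the growth condition of (V4) for the metric given by the fiber integrals over $W$. The same description holds on higher prepared models that agree with $f$ over a dense open subset of the base, and the growth condition is stable under pullback. So the moduli b-divisor descends to $Y$.
\end{proof}

\section{The Reduction Argument}\label{reduction}

We treat separately the fibrations whose fibers are of log general type and those whose fibers have log Kodaira dimension zero. In the first case, the pointed fibers have algebraic moduli, and this produces meromorphic functions.

\begin{lem}\label{big}
Let $f:X\to Y$ be a contraction of compact manifolds and $\dt$ an snc boundary. If $K_X+\dt$ is big on almost every fiber, then there is a meromorphic map $\phi:X\dashrightarrow\mathbb P^N$ such that $(f,\phi)$ is generically finite onto its image.
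\end{lem}

\begin{proof}
For suitable $m$, the sheaf $\mathcal E=f_*\cO(m(K_X+\dt))$ maps $X$ bimeromorphically onto a subvariety $X'\subset\mathbb P(\mathcal E)$. Choose an analytic subset $Z'\subsetneq X'$ whose complement is isomorphic to a Zariski open subset of $X\setminus\Supp\dt$. For general $y$, the quasi-projective manifold $X'_y\setminus Z'_y$ is of log general type. So its automorphism group is finite \cite[Theorem 11.12]{Iit}. After modifying $Y$ and taking strict transforms, we may assume that $\mathcal E$ is locally free of rank $r+1$ and that $X'$ and $Z'$ are flat over $Y$.

Let $\mathcal Q\to X'$ be the principal $\mathrm{PGL}_{r+1}$-bundle of trivializations of the fibers of $\mathbb P(\mathcal E)$. Sending a point over $x\in X'_y$ to $(X'_y,Z'_y,x)$ gives an equivariant holomorphic map
\[
\mathcal Q\to\operatorname{Hilb}(\mathbb P^r)\times\operatorname{Hilb}(\mathbb P^r)\times\mathbb P^r .
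\]
Let $\mathcal H$ be the Zariski closure of its image. By Rosenlicht's theorem \cite{Ros}, finitely many invariant rational functions separate the orbits in a dense invariant open subset of $\mathcal H$. Their pullbacks descend to meromorphic functions on $X'$, which define $\phi$. On a dense Zariski open subset of $X'$, two points with the same image under $(f,\phi)$ differ by a projective transformation preserving $X'_y$ and $Z'_y$. So the fibers of $(f,\phi)$ in this subset are finite.
\end{proof}

\begin{lem}\label{zero}
Let $f_0:X\to Y_0$ be an admissible contraction and $\dt$ an snc boundary with $K_X+\dt$ pseudoeffective. Assume that $K_X+\dt$ has Kodaira dimension zero on almost every fiber, and that $f_0$ is strongly admissible or $(X,\dt)$ is klt. Then there are a smooth model $Y$ of $Y_0$ and an snc boundary $\dt_Y$ such that
\begin{enumerate}
\item $K_Y+\dt_Y$ is pseudoeffective, and $(Y,\dt_Y)$ is klt if $(X,\dt)$ is;
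\item if $K_Y+\dt_Y$ is good, then $K_X+\dt$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the construction of \eqref{normal} to $L=K_X+\dt$. By Lemma \ref{cy}(1), $R$ is contractible on almost every fiber. So $D$ is pseudoeffective by Proposition \ref{descent}(1).

On a smooth model $X'$ of $X_1$, define $B$ by requiring $K_{X'}+B+R$ to be the crepant pullback of $K_X+\dt$. We may choose $Y$ and $X'$ so that $f':(X',B)\to Y$ is a prepared lc-trivial fibration. To do so, first take a projective log resolution of $\dt+R_0$, and let $Y^\circ$ be a dense Zariski open set over which it is log smooth and satisfies (M) or (K). Then take a flattening $Y$ on which, after shrinking $Y^\circ$, its complement is snc, and resolve the base change projectively over this complement. The fibers are Calabi--Yau by Lemma \ref{cy}(1), and $f'$ is strongly admissible if $f_0$ is, by Lemma \ref{stable}.

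Since $R\ge0$, the sub-pair $(X',B)$ is sub-lc, and it is sub-klt if $(X,\dt)$ is klt. So $b_P\le1$ for all $P$, with strict inequality in the klt case. By Theorem \ref{cbf}, $M_Y$ is semiample. Let $H$ be a general member of $|lM_Y|$ for divisible $l\ge2$, and put
\[
\dt_Y=B_Y^++\tfrac1lH,\qquad C=B_Y^- .
\]
Then $K_Y+\dt_Y\sim_\Q D+C$, which proves (1).

For (2), by Proposition \ref{descent}(2) it suffices to check that $\nu_*(R-f^*C)\ge0$. Let $E$ be a prime divisor of $X$ whose strict transform dominates a component $P$ of $C$. Let $\delta\ge0$, $\rho$ and $w\ge1$ be its coefficients in $\dt$, $R$ and $f^*P$. The definition of $b_P$ gives $\delta-\rho+(1-b_P)w\le1$. Hence $\rho\ge-b_Pw$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{good}(2), it suffices to show that $K_X+\dt$ is good when it is pseudoeffective. We use induction on $(\dim X,k)$ in lexicographic order, where $k$ is the length of the tower. The case $k\le1$ is Lemma \ref{good}(3), so let $k\ge2$. In case (1) of the theorem, read ``strongly admissible'' for ``admissible'' below.

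By Lemma \ref{good}(1), we may replace $X$ by any log resolution and $\dt$ by the positive part of its crepant transform. So we may assume that $(X,\dt)$ is log smooth and that $f:X\to X_{k-1}$ is an admissible morphism. By Lemma \ref{stable}(2), we may also replace $X_{k-1}$ by a resolution of the Stein factorization, so that $f$ is a contraction.

A metric with psh weights restricts to one on almost every fiber $F$. Since $F\in\cC$, Lemma \ref{good} gives $\kappa(K_F+\dt|_F)\ge0$. By cohomology and base change, this number is the same for almost every $F$.

Suppose that it equals $\dim F$. Take $\phi$ as in Lemma \ref{big}, and let $X_i'$ be the image of $X$ in $X_i\times\mathbb P^N$. Then $X$ is generically finite over $X'_{k-1}$, and $X_1'\in\cC$. If $k=2$, it follows that $X\in\cC$. If $k\ge3$, Lemma \ref{stable}(2) shows that
\[
X\dashrightarrow X'_{k-2}\dashrightarrow\dots\dashrightarrow X'_1\dashrightarrow\{\mathrm{pt}\}
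\]
is an admissible tower of length $k-1$. In both cases we conclude by induction.

Otherwise, let $X\dashrightarrow Y_0\to X_{k-1}$ be the relative Iitaka fibration, defined by $f_*\cO(m(K_X+\dt))$ for divisible $m$. We take $Y_0$ smooth and projective over $X_{k-1}$. Then $Y_0$ is an admissible tower and $\dim Y_0<\dim X$. By Lemma \ref{stable}, we may assume that $X\to Y_0$ is an admissible contraction. By Iitaka's theorem \cite[Theorem 5.10]{Uen}, applied to the fibers of $f$, the bundle $K_X+\dt$ has Kodaira dimension zero on almost every fiber of $X\to Y_0$. The adjoint bundle $K_Y+\dt_Y$ of Lemma \ref{zero} is good by induction. Hence $K_X+\dt$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim1}]
The algebraic reduction of $X$ has a projective base of dimension at least $n-1$. On a flattening, all its fibers have dimension at most one, so they are projective. A projective resolution of this flattening is strongly admissible. Thus $X$ is a strongly admissible tower, and Theorem \ref{main} applies.

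For the second statement we use known examples. Let $s=n-a-1\ge1$. Let $O$ be an Oeljeklaus--Toma manifold attached to a number field with $s$ real places and one complex place \cite{OT}; for $s=1$ this is an Inoue surface. It is a compact quotient of $\mathbb H^s\times\C$, and $a(O)=0$ by \cite{OV}.

The Euclidean volume form divided by $\prod\operatorname{Im}w_i$, where the $w_i$ are the coordinates of $\mathbb H^s$, descends to $O$. It gives a metric on $K_O$ with weight $-\sum\log\operatorname{Im}w_i$, whose curvature is semipositive and nonzero. So $K_O$ is nef and not torsion. Since $a(O)=0$, it is not semiample. The product of $O$ with an abelian variety of dimension $a$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim3}]
By Theorem \ref{codim1}, we may assume that $a(X)=1$. Let $f:X'\to Y$ be the algebraic reduction on a smooth model, a contraction onto a curve. As in \cite[Lemma 6.2]{Jia}, every $f_*\omega_{X'}^m$ has rank at most one. Otherwise an ample twist would have two sections whose ratio is a meromorphic function not coming from $Y$.

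Since $\kappa(X)\ge0$, almost every fiber is a compact surface of Kodaira dimension zero. By the Enriques--Kodaira classification, its minimal model has torsion canonical bundle, so its effective pluricanonical divisors are contractible. Write $K_{X'}\sim_\Q f^*D+R$ as in \eqref{normal}. We have $f_*\cO(mR)=\cO_Y$ for divisible $m$, so $\kappa(D)\ge0$. As $Y$ is a curve, $D$ is semiample. Proposition \ref{descent}(2), with $C=0$, shows that $K_{X'}$ is good. By Lemma \ref{good}, the nef bundle $K_X$ is semiample.
\end{proof}

\end{document}
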